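\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Peq}{\mathbf{Peq}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Link}{Link}

\title[Punctual equivalence relations and arithmetic]{Punctual equivalence
relations are biinterpretable with arithmetic up to a shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Primitive recursive reducibility on punctual equivalence relations generates a
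degree structure $\Peq$. Bazhenov, Ng, San Mauro, and Sorbi proved that $\Peq$
is a dense distributive lattice with a nontrivial automorphism, which we call
the shift. They asked whether its theory is decidable, whether it has continuum
many automorphisms, and whether incomparable degrees can have isomorphic
lowercones. We answer all three questions in the negative. The automorphism
group of $\Peq$ is infinite cyclic, generated by the shift, and every
isomorphism between lowercones is a power of the shift. A relation on $\Peq$ is
definable if and only if it is arithmetical and shift-invariant. Finally, the
theory of $\Peq$, and that of each of its nontrivial intervals, is computably
isomorphic to true arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

Once the basic algebra of a degree structure is understood, attention usually
turns to its global properties. Two lines of inquiry are traditional.
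\begin{itemize}
\item One measures the complexity of the first-order theory. For an
arithmetically presented structure, the strongest possible outcome is that the
theory is computably isomorphic to true arithmetic.
\item One asks how far a degree is determined by its position in the order.
Here the strongest outcome is \emph{biinterpretability} with arithmetic: the
structure defines a copy of $(\omega,+,\times)$ together with the map sending
an index to its degree (see, e.g., \cite{NSS}).
\end{itemize}
For computable reducibility on c.e.\ equivalence relations, the theory is as
complex as true arithmetic \cite{ASS}, but there are continuum many
automorphisms \cite{AS}.

This paper concerns the primitive recursive counterpart of that structure,
introduced by Bazhenov, Ng, San Mauro, and Sorbi \cite{BNSS}. As in their work,
a \emph{punctual} equivalence relation is a primitive recursive equivalence
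relation on $\omega$ with infinitely many classes. One writes $R\leq_{pr}S$ if
some primitive recursive $f$ satisfies
$x\mathrel{R}y\Leftrightarrow f(x)\mathrel{S}f(y)$ for all $x,y$, and $\Peq$ is
the resulting poset of degrees. It is proved in \cite{BNSS} that $\Peq$ is a
dense distributive lattice with a greatest element $\dg1$, and that merging two
equivalence classes induces a definable automorphism $\sigma$ which moves every
degree other than $\dg1$. It is also proved there that no proper lowercone is
isomorphic to $\Peq$, and that some pairs of proper lowercones are not
isomorphic. That paper ends with the three questions recalled in the abstract.
To our knowledge they have remained open.

We show that $\sigma$ is the only obstacle to biinterpretability. Our main
result, Theorem~\ref{thm:main}, says that every lowercone defines, without
parameters, a standard model of arithmetic and the indices of any tuple of
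degrees up to a common power of $\sigma$. We obtain the following.
\begin{itemize}
\item Every isomorphism between lowercones is a power of $\sigma$. Hence
$\mathrm{Aut}(\Peq)\cong\Z$, and the lowercones of incomparable degrees are
never isomorphic. They are not even elementarily equivalent
(Corollaries~\ref{cor:iso} and~\ref{cor:cones}).
\item The definable relations on $\Peq$ are exactly the arithmetical
$\sigma$-invariant ones. Every proper lowercone is biinterpretable with
arithmetic, and so is $\Peq$ once any degree other than $\dg1$ is named
(Corollary~\ref{cor:def}).
\item The theories of $\Peq$, of its lowercones, and of its nontrivial
intervals are all computably isomorphic to true arithmetic
(Corollary~\ref{cor:theory} and Theorem~\ref{thm:intervals}).
\end{itemize}

The closest earlier coding results are those of Downey and Nies \cite{DN} on
polynomial-time degrees, and of Kalmurzayev, Bazhenov, and Iskakov \cite{KBI},
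who proved that the primitive recursive $m$-degrees of computable sets have a
hereditarily undecidable theory. Both code the lattice of $\Sigma^0_2$ ideals
of a Boolean algebra. We use their method, with a theorem of Nies \cite{Nies},
only for intervals. The main theorem rests on a different idea. We regard a
degree as a counter that grows with time, and show that the order can compare
several counters along sparse sets of times. This is enough to simulate
register machines, which in turn measure how much computation a degree allows
between its moves. From \cite{BNSS} we take the description of degrees by
growth rates, the shift, and the notion of slowness.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:local} contains
the basic definability results, and Section~\ref{sec:probes} introduces the
comparison at sparse times. In Sections~\ref{sec:machines}--\ref{sec:main} we
simulate machines, interpret arithmetic, and prove the main theorem. Its
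consequences are drawn in Section~\ref{sec:consequences}.
Section~\ref{sec:intervals} treats intervals.

\section{Background, terminology, and notations}\label{sec:background}

\subsection{Counting functions}
A \emph{counting function} is a nondecreasing unbounded primitive recursive
function $x\colon\omega\to\omega$. It is \emph{normal} if $x(0)=0$ and
$x(s+1)\le x(s)+1$ for all $s$. A \emph{delay} is a nondecreasing primitive
recursive function $r$ with $r(s)>s$ for all $s$; its $i$-th iterate is $r^i$.
Write $x\preceq y$ if, for some delay $r$,
\[
x(s)\le y(r(s))\quad\text{for all }s,
\]
and write $x\approx y$ if $x\preceq y\preceq x$. It suffices that the
inequality hold for almost all $s$. We therefore alter functions at finitely
many arguments without comment; in particular, $x-1$ is a counting function.
On functions, $\le$, $\wedge$, and $\vee$ denote the pointwise order, minimum,
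and maximum.

For $X\subseteq\omega$, let $R_X$ be the equivalence relation whose classes are
$X$ and the singletons outside $X$.

\begin{proposition}[{\cite[Theorem 3.1 and Proposition 5.1]{BNSS}}]
Every punctual equivalence relation is $pr$-equivalent to $R_X$ for some
coinfinite primitive recursive set $X$ containing $0$. For two such sets,
$R_X\le_{pr}R_Y$ if and only if
$(s\mapsto|[0,s]\smallsetminus X|)\preceq(s\mapsto|[0,s]\smallsetminus Y|)$.
\end{proposition}

The functions occurring here are exactly the normal ones. Every counting
function $x$ is equivalent to the normal function given by $\tilde x(0)=0$ and
$\tilde x(s+1)=\min(\tilde x(s)+1,x(s+1))$, since $\tilde x\le x$ and
$x(s)\le\tilde x(s+x(s))$. So we identify $\Peq$ with the counting functions
modulo $\approx$. The degree of $x$ is written $\dg x$. Meets and joins are
computed pointwise, and $\dg1$ is the degree of the identity function.

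The \emph{arrival times} of $x$ are $\tau_x(n)=\min\{s:x(s)\ge n\}$. Clearly
$x\preceq y$ if and only if some delay $r$ satisfies
$\tau_y(n)\le r(\tau_x(n))$ for all $n$.

\subsection{The shift and slowness}
The \emph{shift} $\sigma$ sends the degree of $x$ to that of $x-1$. This is the
map $X\mapsto X^{[-1]}$ of \cite{BNSS}. It is an automorphism, with inverse
induced by $x\mapsto x+1$. If $\dg x\le\sigma\dg x$, then
$\tau_x(n+1)\le r(\tau_x(n))$ for some delay $r$ and all $n\geq 1$. In that case
$\tau_x$ has a primitive recursive bound, so $\dg x=\dg1$. Hence, for
$\dg x\ne\dg1$, the degrees $\sigma^k\dg x$ ($k\in\Z$) form a strictly
decreasing chain.

Following \cite{BNSS}, call $x$ \emph{slow} if, for every delay $r$, we have
$\tau_x(n+1)>r(\tau_x(n))$ for almost all $n$. This depends only on $\dg x$. An
equivalent condition is that, for every delay $r$,
\begin{equation}\label{eq:slow}
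x(r(s))\le x(s)+1\quad\text{for almost all }s.
\end{equation}
The slow degrees are closed under $\wedge$, $\vee$, and $\sigma^{\pm1}$. A slow
function becomes normal after finitely many changes, and we take slow functions
to be normal.

\subsection{A scale of delays}
Let $\{p_e\}_{e\in\omega}$ list the primitive recursive functions by their
derivations, so that each $p_e$ has primitive recursive running time. Call $e$
an \emph{index} if $p_e$ is a counting function, and let $\dg d_e$ be its
degree. The c.e.\ sets are listed as $\{W_j\}_{j\in\omega}$.

Let $\rho_k(t)$ be the least $s>t$ such that, for all $i\le k$ and $j\le t$,
the computation of $p_i(j)$ ends in fewer than $s$ steps with a value less than
$s$. Each $\rho_k$ is a delay, $\rho_k\le\rho_{k+1}$, and every primitive
recursive function is everywhere less than some $\rho_k$. The relation
$\rho_k(t)\le s$ is primitive recursive in $k,t,s$.

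\begin{lemma}\label{lem:dwell}
If $x\not\preceq y$, then for every delay $r$ there are infinitely many $t$
such that $x(t)>y(t)$ and $y$ is constant on $[t,r(t)]$.
\end{lemma}

\begin{proof}
There are arbitrarily large $s$ with $x(s)>y(r^{x(s)}(s))$. For such $s$, the
function $y$ cannot increase on all of the intervals $[r^i(s),r^{i+1}(s)]$ with
$i<x(s)$. Let $t$ be the left endpoint of one on which it is constant.
\end{proof}

The next lemma is a form of Ladner's delayed diagonalization \cite{Ladner}.

\begin{lemma}\label{lem:delay}
Let $E(t,s)$ be a decidable relation which is downward closed in $s$. Suppose
that for every delay $r$ there are infinitely many $t$ with $E(t,r(t))$. Let
$m\ge1$ be a nondecreasing primitive recursive function. Then there is a
nondecreasing $F$, with $F(t)>t$, such that:
\begin{enumerate}
\item the relation $F(t)\le s$ is primitive recursive;
\item $F$ eventually exceeds every primitive recursive function;
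\item $E(t,F^{m(t)}(t))$ holds for infinitely many $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $k$, search for $t_k\ge k$ with $E(t_k,s_k)$, where
$s_k=\rho_k^{m(t_k)}(t_k)$. Let $\kappa(s)$ be the number of $k<s$ such that
the computations of $s_0,\dots,s_k$ end in fewer than $s$ steps with values
less than $s$. Then $\kappa$ is a counting function, and $\kappa(s)\le k$ for
$s\le s_k$. Put $F(t)=\rho_{\kappa(t)}(t)$. Items (1) and (2) are clear. By
induction, $F^i(t_k)\le\rho_k^i(t_k)$ for $i\le m(t_k)$, which gives (3).
\end{proof}

Let $\G$ be the set of degrees of the functions $\lfloor g/2\rfloor$ with $g$
slow. It consists of slow degrees and is closed under $\wedge$ and
$\sigma^{\pm1}$.

\begin{lemma}\label{lem:separate}
If $\dg x\not\le\dg y$, then some member of $\G$ is below $\dg x$ and not below
$\dg y$.
\end{lemma}

\begin{proof}
Put $f=2x$ and $h=2y+1$, so that $f\not\preceq h$. Apply Lemma~\ref{lem:delay}
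to the relation $f(t)>h(s)$, with $m=f+1$. Define a counting function $g$ by
\[
\tau_g(0)=0,\qquad \tau_g(n+1)=\max\bigl(F(\tau_g(n)),\tau_f(n+1)\bigr).
\]
Then $g$ is slow and $g\le f$. By induction, $\tau_g(n)\le F^n(t)$ for
$n\le f(t)$. So for infinitely many $t$, the number $s=F^{f(t)}(t)$ satisfies
$g(s)\ge f(t)>h(F(s))$. Thus $g\not\preceq h$. It follows that
$\lfloor g/2\rfloor\le x$ and $\lfloor g/2\rfloor\not\preceq y$.
\end{proof}

There are degrees other than $\dg1$, such as the slow one given by
$\tau(n+1)=\rho_n(\tau(n))$. Taking $\dg y=\sigma\dg x$ in the lemma, we see
that every lowercone meets $\G$.

\subsection{Timely sets}
Let $x$ be normal. A function $\Lambda$ on $\omega$ is \emph{$x$-timely} if
$\Lambda\circ x$ is primitive recursive. Equivalently, $\Lambda(n)$ is a
primitive recursive function of $\tau_x(n)$. In that case the whole list
$\Lambda(0),\dots,\Lambda(n)$ is a primitive recursive function of $\tau_x(n)$,
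so timely functions may be built by course-of-values recursion. Timeliness
depends only on $\dg x$: if $y\preceq x$ via $r$, then $y(s)=x(t)$ for some
$t\le r(s)$.

Let $\B(\dg x)$ be the Boolean algebra of sets whose characteristic function is
$x$-timely. Its members are exactly the sets
\begin{equation}\label{eq:list}
A^x_i=\{n:p_i(\tau_x(n))=1\},\qquad i\in\omega.
\end{equation}
For $A\in\B(\dg x)$, define a counting function $x_A$ by
\[
x_A(s)=\begin{cases}x(s),&\text{if }x(s)\in A,\\
x(s)-1,&\text{otherwise.}\end{cases}
\]

\begin{remark}[Convention on definability]
In Sections~\ref{sec:local}--\ref{sec:main} we work in a lowercone
$L=\{\dg x:\dg x\le\dg c\}$, where $\dg c=\dg1$ is allowed. \emph{Definable}
means definable in $(L,\le)$ by a parameter-free formula that does not depend
on $\dg c$.
\end{remark}

\section{Definability of the shift, slowness, and timely sets}\label{sec:local}

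The definability of the shift, and the characterization of slowness in
Lemma~\ref{lem:slowdef}, are due to \cite[Section 9]{BNSS}. We give direct
proofs, using a different formula for the shift which will also serve for
intervals.

An interval $[\dg y,\dg x]$ is \emph{completely normal} if for all
$\dg u,\dg v$ in it there are $\dg u',\dg v'$ in it with
\[
\dg u\le\dg v\vee\dg u',\qquad \dg v\le\dg u\vee\dg v',\qquad
\dg u'\wedge\dg v'=\dg y.
\]

\begin{lemma}\label{lem:shiftdef}
Let $\dg y\le\dg x$. Then $[\dg y,\dg x]$ is completely normal if and only if
$\sigma\dg x\le\dg y$. Hence $\sigma$ is definable.
\end{lemma}

\begin{proof}
$(\Leftarrow)$: Choose representatives with $x-1\le y\le u,v\le x$. Given $s$,
let $n=x(s)$. Put $u'(s)=n$ if $\tau_u(n)\le s$ and $\tau_u(n)\le\tau_v(n)$,
and $u'(s)=y(s)$ otherwise. Put $v'(s)=n$ if $\tau_v(n)\le s$ and
$\tau_v(n)<\tau_u(n)$, and $v'(s)=y(s)$ otherwise. These are counting
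functions, and the three required relations hold pointwise.

$(\Rightarrow)$: Suppose that $y\le x$ and $x-1\not\preceq y$. By
Lemma~\ref{lem:dwell}, for one of $i=0,1$ the relation
\[
y(t)\equiv i\pmod 2,\qquad x(t)\ge y(t)+2,\qquad y(s)\le y(t)
\]
satisfies the hypothesis of Lemma~\ref{lem:delay}. Take the resulting $F$, for
$m=2$. For $n\equiv i\pmod 2$, let $s_n$ be the least $s$, if there is one,
with $y(s)=n$ and $x(s)\ge n+2$. Define counting functions between $y$ and $x$
by
\begin{align*}
u(s)&=\max\bigl(\{y(s)\}\cup\{n+1:s_n\le s\}\bigr),\\
v(s)&=\max\bigl(\{y(s)\}\cup\{n+2:F(s_n)\le s\}\bigr).
\end{align*}
For infinitely many $n$ we have $y=n$ throughout $[s_n,F^2(s_n)]$. On such an
interval $u=n+1$, while $v=n$ before $t=F(s_n)$ and $v=n+2$ from $t$ on.

Suppose that a delay $r$ witnesses $u\preceq v\vee u'$, $v\preceq u\vee v'$,
and $u'\wedge v'\preceq y$. For large $n$ as above, $r(s_n)<t$ and
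$r^2(t)\le F(t)$. Thus $u'(r(s_n))\ge n+1$ and $v'(r(t))\ge n+2$. So
$(u'\wedge v')(r(t))>n=y(r^2(t))$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:slowdef}
A degree $\dg x$ is slow if and only if $\sigma\dg x<\dg x$ and the only
complemented elements of $[\sigma^2\dg x,\dg x]$ are its endpoints. Hence
slowness is definable.
\end{lemma}

\begin{proof}
Take $x$ normal and write $\tau=\tau_x$.

$(\Rightarrow)$: A slow degree differs from $\dg1$, so $\sigma\dg x<\dg x$. Let
$r$ witness $x\preceq u\vee v$ and $u\wedge v\preceq x-2$, and put
$s_n=r(\tau(n))$. For large $n$ we have $x(r(s_n))=n$, so one of
$u(s_n),v(s_n)$ is at least $n$ and the other is at most $n-2$. By
monotonicity, the same function is the larger one at $s_{n+1}$. So
$x\preceq u$ or $x\preceq v$.

$(\Leftarrow)$: Suppose that $\dg x\neq\dg1$ is not slow. Fix a delay $r$ such
that infinitely many $n$ are \emph{short}, meaning that
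$\tau(n+1)\le r(\tau(n))$. Let $n_0>0$ be short. Let $n_{k+1}$ be the least
short $n$ such that some $m_k$ with $n_k<m_k<n$ satisfies
$\tau(m_k+1)>\rho_k(\tau(m_k))$. This exists because $\dg x\ne\dg1$. The set
$N=\{n_k:k\in\omega\}$ is timely, and $g=x_{\omega\smallsetminus N}$ is
equivalent to $x$ and takes no value in $N$.

When $n_k<g(s)<n_{k+1}$, let $(u(s),v(s))$ be $(g(s),g(s)-2)$ if $k$ is even,
and $(g(s)-2,g(s))$ if $k$ is odd. Since $g$ jumps by at least $2$ when $k$
changes, $u$ and $v$ are counting functions. We have $u\vee v=g$ and
$u\wedge v=g-2$. As $g=m_k$ on $[\tau(m_k),\rho_k(\tau(m_k))]$, the odd $k$
show that $g\not\preceq u$, and the even $k$ show that $g\not\preceq v$.
\end{proof}

\begin{lemma}\label{lem:boolean}
Let $x$ be normal, and let $y$ be a counting function with $x-1\le y\le x$. The
map sending $A$ to the degree of $y\vee x_A$ is a homomorphism from $\B(\dg x)$
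onto the Boolean algebra of complemented elements of $[\dg y,\dg x]$. Its
kernel consists of the $A$ such that, for some delay $r$,
$\tau_y(n)\le r(\tau_x(n))$ for all $n\in A$.
\end{lemma}

\begin{proof}
The function $y\vee x_A$ equals $x$ when $x(s)\in A$, and equals $y$ otherwise,
so the map is a homomorphism. Its $n$-th arrival time is $\tau_x(n)$ for
$n\in A$ and $\tau_y(n)$ for $n\notin A$, which identifies the kernel. Let
$\dg u,\dg v$ be complements, let $r$ witness $x\preceq u\vee v$, and put
$A=\{n:u(r(\tau_x(n)))\ge n\}$. This set is timely. The image of $A$ is below
$\dg u$, and the image of its complement is below $\dg v$. By distributivity,
the image of $A$ is $\dg u$.
\end{proof}

If $x$ is slow and $y=x-1$, the kernel consists of the finite sets, and the
arrival times show that the degree $\dg x_A$ of $x_A$ depends only on $\dg x$
and $A$. So we can quantify over $\B(\dg x)$ modulo finite sets, representing
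$A$ by $\dg x_A$. In formulas, all relations between sets are understood modulo
finite sets.

\begin{lemma}\label{lem:successor}
The operation $A\mapsto A+1$ on $\B(\dg x)$ is definable, uniformly in a slow
degree $\dg x$.
\end{lemma}

\begin{proof}
We claim that $(A\cup(A+1))\cap C$ is finite if and only if there is
$\dg y\le\dg x$ with
\[
\dg x_A\le\dg y\vee\sigma\dg x\quad\text{and}\quad
\dg y\wedge\sigma\dg x_C\le\sigma^2\dg x.
\]
Suppose that the intersection is finite. For $n=x(s)$, let $y(s)$ be $n$ if
$n\in A$, be $n-1$ if $n\in(A+1)\smallsetminus A$, and be $n-2$ otherwise. This
is a counting function, and both inequalities hold pointwise for large $s$.
Conversely, let $r$ witness the inequalities, and put $s_n=r(\tau_x(n))$. By
slowness, $y(s_n)\ge n$ for large $n\in A$, and $y(s_m)\le m-2$ for large
$m\in C$. Since $y$ is nondecreasing, this excludes $m\in\{n,n+1\}$.

Now $(A+1)\cap C$ is finite if and only if $(A_0\cup(A_0+1))\cap C_0$ is finite
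for all disjoint timely $A_0\subseteq A$ and $C_0\subseteq C$. (For the
nontrivial direction, restrict $A$ and $C$ to opposite parities.) Finally,
$A+1$ is the complement of the largest such $C$.
\end{proof}

\section{Probes}\label{sec:probes}

The value of a counting function at a given time is not an invariant of its
degree. We show that values become meaningful, and can be compared in a
first-order way, at times after which nothing happens for a long while.

\begin{definition}
A function $x$ is \emph{stable} on a set $T$ if, for every delay $r$, we have
$x(r(t))=x(t)$ for almost all $t\in T$. A \emph{probe} for a tuple
$\bar x=(x_1,\dots,x_m)$ of slow functions is an infinite primitive recursive
set on which every $x_i$ is stable.
\end{definition}

\begin{lemma}\label{lem:stabilize}
Let $\bar x$ be a tuple of slow functions and $T$ an infinite primitive
recursive set. There are an infinite primitive recursive $T_0\subseteq T$ and a
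delay $q$ such that $q[T_0]$ is a probe for $\bar x$. For almost all $t\in T_0$
we have $0\le x_i(q(t))-x_i(t)\le1$, and the difference is $0$ if $x_i$ is
stable on $T$.
\end{lemma}

\begin{proof}
Start with $T_0=T$ and $q(t)=t+1$, and treat the $x_i$ in turn. If $x_i$ is not
stable on $q[T_0]$, there is a delay $r$ with $x_i(r(q(t)))>x_i(q(t))$ for
infinitely many $t\in T_0$. Keep only these $t$, and replace $q$ by $r\circ q$.
By \eqref{eq:slow}, $x_i$ is stable on the new set, and functions that were
stable remain so. The last assertion follows from \eqref{eq:slow} and the
definition of stability.
\end{proof}

\begin{definition}
A \emph{condition} on $\bar x$ is a Boolean combination $P$ of statements
$x_i(s)\le x_j(s)$ and $x_i(s)\in A$, where $A\in\B(\dg x_i)$. We omit the
argument $s$. Write $\Diamond P$ if $P$ holds at every point of some probe for
$\bar x$, and write $\Box P$ for $\neg\Diamond\neg P$.
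\end{definition}

Conditions are primitive recursive in $s$. So $\Box P$ says that $P$ holds at
almost all points of every probe, and $\Diamond$ commutes with disjunction. By
Lemma~\ref{lem:stabilize}, $\Diamond P$ is unaffected if further slow functions
are added to the tuple. In particular, $\Diamond P$ and $\Box P'$ together
imply $\Diamond(P\,\&\,P')$.

If $a$ is slow and $D\in\B(\dg a)$ is infinite, then $\{\tau_a(n):n\in D\}$ is
a probe for $a$. Hence
\begin{equation}\label{eq:read}
\Diamond(a\in D)\iff D\text{ is infinite.}
\end{equation}

\begin{theorem}\label{thm:probes}
For each form of condition $P$, the statement $\Diamond P$ is a definable
relation of the degrees $\dg x_i$ and the sets occurring in $P$. In particular,
it does not depend on the representatives $x_i$.
\end{theorem}

\begin{proof}
The atomic conditions and their negations can be written as
\[
x_i\le x_j,\qquad x_j\le x_i-1,\qquad x_i\le(x_i)_A,\qquad (x_i)_A\le x_i-1.
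\]
So we may assume that $P$ is a conjunction of inequalities $g_j\le g_j'$
between functions of the forms $x_i$, $x_i-1$, and $(x_i)_A$. For a slow $z$,
put
\[
h=z\vee x_1\vee\dots\vee x_m,\qquad \ell=(z\wedge x_1\wedge\dots\wedge x_m)-1.
\]
All $g_j,g'_j$ lie between $\ell$ and $h$. We prove that $\Diamond P$ holds if
and only if there are a slow $\dg z\in L$, an infinite $D\in\B(\dg z)$, and
$\dg u,\dg v\in L$ such that
\begin{align}
\dg z_D&\le\dg v\vee\sigma\dg z,&
\dg u\wedge\dg z_D&\le\sigma\dg z,\label{eq:p1}\\
\dg v\wedge\sigma\dg h&\le\sigma\dg v\vee\dg u,&
\dg u\wedge\sigma\dg v&\le\sigma\dg u\vee\boldsymbol\ell,\label{eq:p2}\\
\dg g_j\wedge\dg v&\le\dg g'_j\vee\dg u&&\text{for all }j.\label{eq:p3}
\end{align}
By Section~\ref{sec:local}, this is a first-order statement. Informally,
\eqref{eq:p1} opens a gap between $u$ and $v$ whenever $z\in D$,
\eqref{eq:p2} makes the gap stretch from $\ell$ to $h$, and \eqref{eq:p3}
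checks $P$ inside the gap.

\subsubsection*{From a probe to the formula}
Let $P$ hold on a probe $T$. For $t\in T$, let $t^+$ be the least $s>t$ with
$\bar x(s)\ne\bar x(t)$. Let $t_k$ be the least $t\in T$ such that
$x_1(t)\ge2k+2$ and, if $k>0$, $t\ge\rho_k(t_{k-1}^+)$. Let $z(s)$ be the
number of terms of the sequence
\[
t_0<t_0^+<t_1<t_1^+<\cdots
\]
that are at most $s$. Then $z$ is a counting function and $z\le x_1$. It is
slow, by the choice of the $t_k$ and because $T$ is a probe.

Let $k_0=0$, and let $k_{i+1}$ be the least $k$ with $\ell(t_k)\ge h(t_{k_i})$.
The set $D=\{2k_i+1:i\in\omega\}$ is $z$-timely. Let $v=h(t_{k_i})$ on
$[t_{k_i},t_{k_{i+1}})$. Let $u=h(t_{k_{i-1}})$ on $[t_{k_i},t_{k_i}^+)$ for
$i>0$, and let $u=v$ elsewhere. Before $t_0$, both functions are $0$. These are
counting functions bounded by $h$, and at every large time one of the following
holds:
\begin{itemize}
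\item $z\notin D$ and $u=v$;
\item $z\in D$, $u\le\ell$, $v=h$, and $P$ is true.
\end{itemize}
In either case \eqref{eq:p1}--\eqref{eq:p3} hold pointwise.

\subsubsection*{From the formula to a probe}
Let one delay $r$ witness all of \eqref{eq:p1}--\eqref{eq:p3}. By
\eqref{eq:read} there is a probe $T$ for $(z,\bar x)$ on which $z\in D$. Take a
large $t\in T$, and put $n=z(t)$, $H=h(t)$, and $t_i=r^i(t)$. Since
$t\mapsto r^{2h(t)+4}(t)$ is a delay, $z$ and $\bar x$ are constant on
$[t,t_{2H+4}]$. By \eqref{eq:p1}, we have $v(t_1)\ge n$ and $u(t_{2H+3})<n$.
Thus
\[
u<n\le v\quad\text{on }[t_1,t_{2H+3}].
\]
Let $1\le i\le2H+2$. If $v(t_i)<H$, the first inequality of \eqref{eq:p2} gives
$v(t_{i+1})>v(t_i)$. Hence $v(t_{H+1})\ge H$. If $u(t_i)>\ell(t)$, the second
inequality gives $u(t_{i+1})>u(t_i)$. Hence $u(t_{H+2})\le\ell(t)$, since
otherwise $u(t_{2H+3})>H\ge n$. Now \eqref{eq:p3} yields
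\[
g_j(t)=(g_j\wedge v)(t_{H+1})\le(g'_j\vee u)(t_{H+2})=g'_j(t).
\]
So $P$ holds at almost all points of $T$.
\end{proof}

\section{Counters and register machines}\label{sec:machines}

In this section, a slow degree $\dg a\in L$ serves as a clock. All definitions
are uniform in $\dg a$.

\subsection{Counters}
\begin{definition}
An \emph{$\dg a$-counter} is an unbounded $a$-timely function $\Lambda$ with
$\Lambda(n)\le n$ and $\Lambda(n+1)-\Lambda(n)\in\{0,1\}$. Counters that agree
almost everywhere are identified, and it is enough that these requirements hold
for almost all $n$. The \emph{increment set} of $\Lambda$ is
$\Delta\Lambda=\{n:\Lambda(n)>\Lambda(n-1)\}$.

A slow degree $\dg x\le\dg a$ \emph{tracks} $\Lambda$ over $\dg a$ if
$\Box(x=\Lambda\circ a)$.
\end{definition}

Here $\Lambda\circ a$ is slow, and its degree depends only on $\Lambda$ and
$\dg a$. This degree tracks $\Lambda$. Other degrees may track $\Lambda$ too,
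since nothing is required away from probes.

\begin{proposition}\label{prop:counters}
Each degree tracks at most one $\dg a$-counter. The following relations of
$\dg a,\dg x,\dg y$, and $A\in\B(\dg a)$ are definable:
\begin{enumerate}
\item $\dg x$ tracks a counter with increment set $A$;
\item $\dg x,\dg y$ track counters $\Lambda,\Gamma$ with
$A=\{n:\Lambda(n)\le\Gamma(n)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq:read}. For (1), use the formula saying that
$\dg x\le\dg a$ is slow, $A$ is infinite, and there are partitions
$(C_i)_{i\in\Z/4}$ of $\omega$ in $\B(\dg x)$ and $(D_i)_{i\in\Z/4}$ of
$\omega$ in $\B(\dg a)$ with
\begin{gather*}
C_{i+1}=C_i+1,\qquad
D_i=\bigl((D_{i-1}+1)\cap A\bigr)\cup\bigl((D_i+1)\smallsetminus A\bigr),\\
\Box\bigvee_{i}\,(x\in C_i\ \&\ a\in D_i).
\end{gather*}
If $\dg x$ tracks $\Lambda$ and $A=\Delta\Lambda$, the formula holds with
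$C_i=\{n:n\equiv i\}$ and $D_i=\{n:\Lambda(n)\equiv i\}$, congruences being
modulo $4$.

Conversely, suppose that the formula holds. After a cyclic renumbering, and up
to finite sets, $C_i=\{n:n\equiv i\}$ and $D_i=\{n:\Lambda_0(n)\equiv i\}$,
where $\Lambda_0(n)$ is $|A\cap[0,n]|$ plus a constant. So the function
$\delta=x-\Lambda_0\circ a$ is divisible by $4$ at almost all points of every
probe for $(x,a)$.

We claim that $T=\{s:\delta(s)\equiv2\}$ is finite. Otherwise, apply
Lemma~\ref{lem:stabilize} to $T$. In passing from $t$ to $q(t)$, each of $x$
and $\Lambda_0\circ a$ grows by $0$ or $1$, so $\delta$ changes by at most $1$.
This produces a probe on which $\delta\not\equiv0$, a contradiction.

As $|\delta(s+1)-\delta(s)|\le1$, it follows that $\delta$ eventually stays in
$\{4j-1,4j,4j+1\}$ for a single $j\in\Z$. Therefore $\Box(x=\Lambda\circ a)$,
where $\Lambda=\Lambda_0+4j$. Since $\dg x\le\dg a$, we also have
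$\Box(x\le a)$. So $\Lambda(n)\le n$ for infinitely many $n$, and hence for
almost all $n$. Thus $\Lambda$ is a counter, tracked by $\dg x$.

For (2), by \eqref{eq:read} it suffices to say that $\dg x$ and $\dg y$ track
counters and that $\Box(a\in A\leftrightarrow x\le y)$.
\end{proof}

We can now quantify over $\dg a$-counters, form their increment sets, and form
the set on which two of them agree.

\subsection{Machines}
A \emph{datum} over $\dg a$ is a pair $(\Lambda,\Gamma)$ of $\dg a$-counters
with coinfinite increment sets and with $\Gamma(n)\le\Lambda(n)$ for almost all
$n$. Its \emph{value} is the function $\Lambda-\Gamma$.

\begin{theorem}\label{thm:machine}
Let $W\subseteq\omega^m$ be c.e. The following property of data
$(\Lambda_i,\Gamma_i)_{1\le i\le m}$ over $\dg a$, with values $\varphi_i$, is
definable: there is an infinite $D\in\B(\dg a)$ such that
$(\varphi_1(n),\dots,\varphi_m(n))\in W$ for all $n\in D$.
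\end{theorem}

\begin{proof}
Fix a register machine that halts exactly on $W$, when started with the input
in its first $m$ registers and $0$ in the others \cite{Minsky}. Each
instruction either increments a register, or branches according to whether a
register is $0$, decrementing it if it is not. We may assume that the initial
state differs from the halting state and that no instruction leads to it.

\subsubsection*{The formula}
Say that there are a partition of $\omega$ into sets $S_q\in\B(\dg a)$, one for
each state $q$, and counters $U_i,V_i$ for each register $i$, with the
properties below. We regard $U_i(n)-V_i(n)$ as the content of register $i$ at
step $n$. The \emph{targets} of $U_i,V_i$ are $\Lambda_i,\Gamma_i$ if $i\le m$,
and are both $\Lambda_1$ if $i>m$.
\begin{enumerate}[(a)]
\item The set $S_q$ for the initial state is infinite, and at almost all of its
elements every counter equals its target.
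\item If $q$ is not the halting state, then for almost all $n\in S_q$, the
passage from $n$ to $n+1$ follows the instruction of $q$. The zero test is
$U_i(n)=V_i(n)$, an increment raises $U_i$, a decrement raises $V_i$, and all
other counters stay fixed.
\end{enumerate}
These are finitely many Boolean relations among definable sets and their
translates by $1$. So they are first-order, by Lemma~\ref{lem:successor} and
Proposition~\ref{prop:counters}.

Suppose that the formula holds. At each large $n$ in the initial state, a
correct simulation begins on input $(\varphi_1(n),\dots,\varphi_m(n))$. It must
halt, because the initial state occurs again later. So the large elements of
that $S_q$ form the required $D$.

\subsubsection*{The construction}
Conversely, let $D$ be given. At step $0$, all counters are $0$ and we are in
the halting state. If the state at step $n$ is not the halting state, execute
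its instruction. Otherwise, raise each counter by $1$ if its value at $n$ is
less than the value of its target at $n+1$. If now all counters equal their
targets and $n+1\in D$, enter the initial state. If not, remain in the halting
state.

\subsubsection*{The verification}
Everything defined is timely, and every simulation that starts will halt.
Consider a stay in the halting state. A counter above its target waits until
the target reaches it. A counter below its target gains one unit whenever the
target pauses, which happens infinitely often. A counter that has reached its
target stays with it. Since $D$ is infinite, the stay ends. So the initial
state occurs infinitely often, the $U_i,V_i$ are unbounded, and (a) and (b)
hold.
\end{proof}

\section{A standard model of arithmetic}\label{sec:arithmetic}

Numbers will be represented by data with constant value. To compare data over
different clocks, we build a third clock that visits both.

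\begin{lemma}\label{lem:zigzag}
For $i=0,1$, let $a_i$ be slow, let $\Lambda_i$ be an $\dg a_i$-counter with
coinfinite increment set, and put $f_i=\Lambda_i\circ a_i$. There is a slow
$z\le f_0\vee f_1$ such that $\Diamond(z=f_0)$ and $\Diamond(z=f_1)$.
\end{lemma}

\begin{proof}
A \emph{tick} of $a_i$ is a time at which $a_i$ increases.

\subsubsection*{The construction}
Put $z(0)=0$, and alternate between $0$-phases and $1$-phases. During an
$i$-phase, ignore the first tick of $a_i$. At each later tick $s$ of $a_i$,
raise $z$ by $1$ if $z(s-1)<f_i(s)$; then, if $z(s)=f_i(s)$, end the phase. At
all other times $z$ stays fixed.

\subsubsection*{The verification}
Each phase ends, by the argument used for targets in
Theorem~\ref{thm:machine}. So $z$ is a counting function with
$z\le f_0\vee f_1$. Suppose that $s$ is a time at which $z$ increases or a
phase ends, and that $s'>s$ is the next time at which $z$ increases. Then one
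of $a_0,a_1$ has two ticks in $[s,s']$. So for each delay $r$ we have $s'>r(s)$
whenever $s$ is large. Thus $z$ is slow, and it is stable on the set $T_i$ of
times at which an $i$-phase ends. As $T_i$ consists of ticks of $a_i$, the
function $f_i$ is stable on it too. Hence $T_i$ is a probe on which $z=f_i$.
\end{proof}

A \emph{numeral} is a triple $(\dg a,\dg x,\dg y)$ such that $\dg a$ is slow
and $\dg x,\dg y$ track the components of a datum $(\Lambda,\Gamma)$ over
$\dg a$ with $\Delta\Lambda=\Delta\Gamma$. The value $\Lambda-\Gamma$ is then
eventually a constant $k\in\omega$, the \emph{value} of the numeral. Every $k$
occurs over every slow $\dg a$: take $\Gamma(n)=\lfloor n/2\rfloor$ and
$\Lambda=\Gamma+k$.

\begin{theorem}\label{thm:arithmetic}
The set of numerals is definable, and so are equality, addition, and
multiplication of their values. Thus $(\omega,+,\times)$ is interpreted in
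every lowercone by the same parameter-free formulas.
\end{theorem}

\begin{proof}
The set of numerals is definable by Proposition~\ref{prop:counters}. We claim
that numerals $(\dg a_i,\dg x_i,\dg y_i)$, $i=0,1$, have the same value if and
only if there are a slow $\dg z\in L$ and a degree $\dg w$, tracking over
$\dg z$ a counter with cofinite increment set, such that
\[
\Diamond(z=x_i\ \&\ w=y_i)\quad\text{for }i=0,1.
\]
A counter with cofinite increment set has the form $n\mapsto n-k$. So, given
$\dg z$ and $\dg w$, we have $\Box(w=z-k)$, and both numerals have value $k$.
Conversely, suppose that both have value $k$, and let $\dg x_i$ track
$\Lambda_i$. Take $z$ from Lemma~\ref{lem:zigzag} and put $w=z-k$. Then
$\dg z\le\dg a_0\vee\dg a_1$, so $\dg z\in L$. The required statements follow
from $\Diamond(z=f_i)$ and $\Box(x_i=f_i\ \&\ y_i=f_i-k)$.

To define addition and multiplication, replace the three numerals by equal ones
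over a common clock, and apply Theorem~\ref{thm:machine} to the graph of the
operation.
\end{proof}

From now on, formulas may contain variables for natural numbers and may refer
to any arithmetical relation on them.

\section{Biinterpretability up to a shift}\label{sec:main}

\subsection{Recognizing a slow degree}
For a slow degree $\dg a$, not necessarily in $L$, put
\[
I(\dg a)=\{j:W_j\text{ has an infinite subset in }\B(\dg a)\}.
\]
We show that this set determines $\dg a$. The proof is the classical
cancellation argument for almost-everywhere complexity (see \cite{Blum}).

\begin{lemma}\label{lem:immune}
If $\dg a,\dg b$ are slow and $I(\dg b)\subseteq I(\dg a)$, then
$\dg a\le\dg b$.
\end{lemma}

\begin{proof}
Suppose that $\dg a\not\le\dg b$. We build an infinite $D\in\B(\dg b)$ with no
infinite subset in $\B(\dg a)$. As $D$ is computable, this suffices.

\subsubsection*{The construction}
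Given $D\cap[0,n)$, let $m$ be its size. Call $n$ \emph{active} if
$\rho_m(\tau_a(n))\le\tau_b(n)$. If $n$ is not active, keep it out of $D$. If
$n$ is active, look for an uncancelled $i\le m$ with $n\in A^a_i$, in the
notation of \eqref{eq:list}. If there is one, cancel the least such $i$ and
keep $n$ out of $D$. Otherwise, put $n$ into $D$.

\subsubsection*{The verification}
Whether $n$ is active can be decided primitive recursively from $\tau_b(n)$. If
it is, the same is true of the statements $n\in A^a_i$ for $i\le m$. So
$D\in\B(\dg b)$. If $D$ were finite, of size $m$, there would be infinitely
many active $n$, because $\dg a\not\le\dg b$. Almost all of them would cancel a
new $i\le m$, which is impossible. Finally, if $i$ is cancelled then
$A_i^a\not\subseteq D$, and if it is never cancelled then $A^a_i\cap D$ is
finite.
\end{proof}

\begin{proposition}\label{prop:orbit}
The following relation $\Orb(\dg a,e)$ is definable: $\dg a$ is slow, $e$ is an
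index, and $\dg a=\sigma^k\dg d_e$ for some $k\in\Z$.
\end{proposition}

\begin{proof}
A \emph{ruler} over $\dg a$ is a pair of data $(\Lambda_i,\Gamma_i)$, $i=0,1$,
such that $\Delta\Gamma_i\subseteq\Delta\Lambda_i$ and the two sets
$\Delta\Lambda_i\smallsetminus\Delta\Gamma_i$ partition $\omega$. This is a
definable notion. The values of a ruler satisfy
\[
\varphi_0(n)+\varphi_1(n)=n+k\quad\text{for almost all }n,
\]
for some $k\in\Z$, its \emph{offset}. Every offset occurs. Indeed, take
$\Delta\Gamma_0=4\omega+1$, $\Delta\Lambda_0=2\omega\cup\Delta\Gamma_0$,
$\Delta\Gamma_1=4\omega$, and $\Delta\Lambda_1=(2\omega+1)\cup\Delta\Gamma_1$,
and add a suitable integer to $\Lambda_0$.

Apply Theorem~\ref{thm:machine} to $W=\{(n_0,n_1,j):n_0+n_1\in W_j\}$, using a
ruler with offset $k$ and a numeral for $j$ over $\dg a$. We obtain a formula
saying that $D+k\subseteq W_j$ for some infinite $D\in\B(\dg a)$. Up to finite
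sets, the members of $\B(\sigma^{-k}\dg a)$ are exactly the sets $D+k$ with
$D\in\B(\dg a)$. So this formula says that $j\in I(\sigma^{-k}\dg a)$.

The relation ``$e$ is an index of a slow degree and $j\in I(\dg d_e)$'' is
arithmetical. Hence we can say that $\dg a$ and $\dg d_e$ are slow and that,
for some ruler over $\dg a$ with offset $k$, we have
$I(\sigma^{-k}\dg a)=I(\dg d_e)$. By Lemma~\ref{lem:immune}, this is equivalent
to $\Orb(\dg a,e)$.
\end{proof}

\subsection{Synchronizing the shifts}
Write $\dg x\lhd\dg y$ if $\dg x\le\dg y$ and $\dg x\not\le\sigma\dg y$.

\begin{lemma}\label{lem:tight}
\leavevmode
\begin{enumerate}
\item If $\dg x\lhd\dg y$ and $\sigma^i\dg x\lhd\sigma^j\dg y$, then $i=j$.
\item If $\dg x\le\dg y$ are in $\G$, then there is a slow $\dg w$ with
$\dg x\lhd\dg w\lhd\dg y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $0$ and $j-i$ are the greatest $k$ with $\dg x\le\sigma^k\dg y$.

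(2) Choose $x=\lfloor a_0/2\rfloor$ and $y=\lfloor a_1/2\rfloor$ with $a_0,a_1$
slow. Lemma~\ref{lem:zigzag} gives a slow $z\le x\vee y$ with $\Diamond(z=x)$
and $\Diamond(z=y)$. Put $w=z\vee x$. Then $\dg w$ is slow and
$\dg x\le\dg w\le\dg y$. A probe on which $z=x$ shows that
$x\not\preceq w-1$, and a probe on which $z=y$ shows that $w\not\preceq y-1$.
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
For every $m\ge1$ there is a parameter-free formula $\theta_m$ such that, in
every lowercone of $\Peq$,
$\theta_m(\dg x_1,\dots,\dg x_m;e_1,\dots,e_m)$ holds if and only if
$e_1,\dots,e_m$ are indices and
\[
(\exists k\in\Z)(\forall i\le m)\ \ \dg x_i=\sigma^k\dg d_{e_i}.
\]
\end{theorem}

\begin{proof}
Call $(\dg y_0,\dots,\dg y_4)$ a \emph{path} if
$\dg y_0\rhd\dg y_1\rhd\dg y_2\lhd\dg y_3\lhd\dg y_4$. Let
$\Link(\dg y_0,j_0;\dg y_4,j_4)$ say that there are
$\dg y_1,\dg y_2,\dg y_3\in L$ and $j_1,j_2,j_3$ such that
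$\Orb(\dg y_i,j_i)$ holds for all $i\le4$, and both $(\dg y_0,\dots,\dg y_4)$
and $(\dg d_{j_0},\dots,\dg d_{j_4})$ are paths. This relation is definable.

Suppose that $\dg a=\sigma^k\dg d_{j_0}\in\G\cap L$ and $\dg d_j\in\G$. We
claim that, for $\dg y\in L$,
\begin{equation}\label{eq:link}
\Link(\dg a,j_0;\dg y,j)\iff\dg y=\sigma^k\dg d_j.
\end{equation}
From left to right, apply Lemma~\ref{lem:tight}(1) four times along the path.
From right to left, note that $\dg y$ and $\dg a\wedge\dg y$ are in $\G$. By
Lemma~\ref{lem:tight}(2), there is a path of slow degrees $\dg y_i\in L$ from
$\dg a$ to $\dg y$ with $\dg y_2=\dg a\wedge\dg y$. Let $j_i$ be an index of
$\sigma^{-k}\dg y_i$ for $i=1,2,3$.

Now let $\theta_m$ say that $e_1,\dots,e_m$ are indices and that there are
$\dg a,j_0$, with $\Orb(\dg a,j_0)$ and $\dg d_{j_0}\in\G$, such that for all
$i\le m$ and all indices $j$ of members of $\G$,
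\begin{equation}\label{eq:theta}
\dg d_j\le\dg d_{e_i}\iff(\exists\dg y\le\dg x_i)\,\Link(\dg a,j_0;\dg y,j).
\end{equation}
This is first-order, because membership in $\G$ and the order are arithmetical
in the indices. If $\dg a=\sigma^k\dg d_{j_0}$, then by \eqref{eq:link} the
right side of \eqref{eq:theta} says that $\sigma^k\dg d_j\le\dg x_i$. So
\eqref{eq:theta}, taken over all $j$, says that $\sigma^k\dg d_{e_i}$ and
$\dg x_i$ bound the same members of $\G$. By Lemma~\ref{lem:separate}, this
means that $\dg x_i=\sigma^k\dg d_{e_i}$. Finally, every $k\in\Z$ arises from
some choice of $\dg a$ and $j_0$: take any $\dg a\in\G\cap L$, and let $j_0$ be
an index of $\sigma^{-k}\dg a$.
\end{proof}

\section{Automorphisms, lowercones, and definability}\label{sec:consequences}

We can now answer the three questions of \cite{BNSS}.

\begin{corollary}\label{cor:iso}
Every isomorphism between two lowercones of $\Peq$ is the restriction of
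$\sigma^k$ for a unique $k\in\Z$. In particular, the automorphism group of
$\Peq$ is infinite cyclic, generated by $\sigma$, and every proper lowercone is
rigid.
\end{corollary}

\begin{proof}
Let $\Phi$ be such an isomorphism. It induces an isomorphism between the
interpreted copies of $(\omega,+,\times)$, so it preserves the values of
numerals. Fix $\dg x_0=\dg d_{e_0}\neq\dg1$ in the domain of $\Phi$. For any
$\dg x=\dg d_e$ in the domain, $\theta_2(\dg x_0,\dg x;e_0,e)$ holds, and hence
so does $\theta_2(\Phi\dg x_0,\Phi\dg x;e_0,e)$. Thus
$\Phi\dg x_0=\sigma^k\dg x_0$ and $\Phi\dg x=\sigma^k\dg x$ for some $k$. The
first equation determines $k$, independently of $\dg x$. An automorphism of a
proper lowercone fixes its top element, which forces $k=0$.
\end{proof}

\begin{corollary}\label{cor:cones}
For degrees $\dg c,\dg c'$, the following are equivalent:
\begin{enumerate}
\item their lowercones are isomorphic;
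\item their lowercones are elementarily equivalent;
\item $\dg c'=\sigma^k\dg c$ for some $k\in\Z$.
\end{enumerate}
In particular, all three fail if $\dg c$ and $\dg c'$ are incomparable.
\end{corollary}

\begin{proof}
Only (2)$\Rightarrow$(3) needs proof. Let $\dg c=\dg d_e$. The sentence saying
that the top element $\dg x$ satisfies $\theta_1(\dg x;e)$ is true in the
lowercone of $\dg c'$ exactly when (3) holds.
\end{proof}

Call a relation on degrees \emph{arithmetical} if the corresponding relation on
indices is arithmetical.

\begin{corollary}\label{cor:def}
\leavevmode
\begin{enumerate}
\item A relation on $\Peq$ is definable without parameters if and only if it is
arithmetical and invariant under $\sigma$.
\item In $\Peq$, the relation $\dg x=\dg d_e$ is definable from any one
parameter other than $\dg1$. In a proper lowercone, it is definable without
parameters.
\end{enumerate}
\end{corollary}

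\begin{proof}
(1) Both conditions are clearly necessary. If $R$ satisfies them, then
$(\dg x_1,\dots,\dg x_m)\in R$ if and only if
$\theta_m(\dg x_1,\dots,\dg x_m;e_1,\dots,e_m)$ holds for some indices with
$(\dg d_{e_1},\dots,\dg d_{e_m})\in R$.

(2) If $\dg c=\dg d_{e_0}\ne\dg1$, then $\theta_2(\dg c,\dg x;e_0,e)$ says that
$\dg x=\dg d_e$. In a proper lowercone, take $\dg c$ to be the top element.
\end{proof}

\begin{corollary}\label{cor:theory}
The first-order theory of $\Peq$, and that of each lowercone, is computably
isomorphic to true arithmetic.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:arithmetic} and the arithmetical presentation by indices give
$m$-reductions in both directions. These can be made injective by padding, and
Myhill's isomorphism theorem applies.
\end{proof}

\section{On the theories of intervals}\label{sec:intervals}

An interval need not contain a slow degree, so the coding above does not apply
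to it. We extend Corollary~\ref{cor:theory} by the method of \cite{DN} instead.

A \emph{$\Sigma^0_2$ Boolean algebra} is one given by a numbering in which the
operations are computable and the order is $\Sigma^0_2$. It is
\emph{effectively dense} if from a number for an element $b$ one can compute,
with oracle $\emptyset'$, a number for some $b'\le b$ such that $0<b'<b$
whenever $b\ne0$. An ideal is $\Sigma^0_2$ if its set of numbers is. We use the
main theorem of \cite{Nies}, relativized to $\emptyset'$.

\begin{theorem}[Nies]\label{thm:nies}
True arithmetic is $m$-reducible to the theory of the lattice of $\Sigma^0_2$
ideals of any effectively dense $\Sigma^0_2$ Boolean algebra with $0\neq1$.
\end{theorem}

\begin{theorem}\label{thm:intervals}
If $\dg y<\dg x$, then the first-order theory of $[\dg y,\dg x]$ is computably
isomorphic to true arithmetic.
\end{theorem}

\begin{proof}
As before, it suffices to $m$-reduce true arithmetic to this theory. By
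Lemma~\ref{lem:shiftdef}, $\dg x\wedge\sigma^{-1}\dg y$ is the greatest
$\dg x'$ in the interval such that $[\dg y,\dg x']$ is completely normal. So it
is definable in the interval without parameters. By Lemma~\ref{lem:dwell}, it
is strictly above $\dg y$. We may therefore assume that $x$ is normal and
$x-1\le y\le x$. Then
\[
\tau_x(n)\le\tau_y(n)\le\tau_x(n+1)\quad\text{for all }n.
\]
Let $\mathbb B$ be the Boolean algebra of complemented elements of
$[\dg y,\dg x]$, and let $\pi\colon\B(\dg x)\to\mathbb B$ be the surjection of
Lemma~\ref{lem:boolean}. The numbering $i\mapsto\pi(A^x_i)$ makes $\mathbb B$ a
$\Sigma^0_2$ Boolean algebra.

\subsubsection*{Effective density}
Given a timely set $A$, run through its elements in increasing order, keeping a
number $k$ which is initially $0$. Put $n\in A$ into $A'$ if $k$ is even; then
raise $k$ by $1$ if $\tau_y(n)>\rho_k(\tau_x(n))$. This test is decided by time
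$\tau_x(n+1)$. So $A'$ is timely, and a number for it can be computed from one
for $A$. If $\pi(A)\ne0$, then $k$ tends to infinity, and neither $A'$ nor
$A\smallsetminus A'$ lies in the kernel of $\pi$.

\subsubsection*{Coding the ideals}
For $\dg z\in[\dg y,\dg x]$, the set
$J_{\dg z}=\{\dg b\in\mathbb B:\dg b\le\dg z\}$ is a $\Sigma^0_2$ ideal. We
show that every $\Sigma^0_2$ ideal $J$ has this form. Choose a primitive
recursive relation $R$ such that
$\pi(A^x_i)\in J\Leftrightarrow\exists w\,\forall s\,R(i,w,s)$. For
$k=\langle i,w\rangle\ge i$, put
\[
C_k=\{n\in A^x_i:(\forall s\le n)\,R(i,w,s)\}.
\]
Either $C_k$ is finite, or $C_k=A^x_i$ and $w$ witnesses that
$\pi(A_i^x)\in J$. Hence $J=\{\pi(C_k):k\in\omega\}$. Define $z$ by
\[
\tau_z(n)=\min\bigl(\{\tau_y(n)\}\cup
\{\rho_k(\tau_x(n)):k\le n,\ n\in C_k\}\bigr).
\]
The relation $\tau_z(n)\le s$ is primitive recursive, because $n\in C_k$ can be
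decided from $s$ once $\rho_k(\tau_x(n))\le s$. Also
$\tau_x\le\tau_z\le\tau_y$, so $\tau_z$ is nondecreasing and $z$ is a counting
function with $y\le z\le x$.

For timely $A$, we have $\pi(A)\le\dg z$ if and only if some delay $r$
satisfies $\tau_z(n)\le r(\tau_x(n))$ for almost all $n\in A$. This holds for
$A=C_k$, so $J\subseteq J_{\dg z}$. Conversely, suppose that it holds for $A$
and $r$, and choose $k$ with $\rho_k>r$. Then $A$ is almost contained in
\[
\{n:\tau_y(n)\le r(\tau_x(n))\}\cup C_0\cup\dots\cup C_{k-1}.
\]
The first of these sets is timely and lies in the kernel of $\pi$. So
$\pi(A)\in J$.

Since $J_{\dg z}\subseteq J_{\dg z'}$ is a first-order relation of $\dg z$ and
$\dg z'$, the lattice of $\Sigma^0_2$ ideals of $\mathbb B$ is interpreted in
$[\dg y,\dg x]$ without parameters. Theorem~\ref{thm:nies} completes the proof.
\end{proof}

Our arguments determine the complexity of the theory of every interval, but
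they do not classify intervals up to isomorphism. Nor do they locate the
quantifier level at which undecidability begins.

\begin{question}
When are two intervals of $\Peq$ isomorphic? In particular, are the intervals
$[\sigma\dg a,\dg a]$ with $\dg a$ slow all isomorphic?
\end{question}

\begin{question}
Is the $\forall\exists$-theory of $\Peq$ decidable?
\end{question}

\end{document}
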